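\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\qm}{\widetilde{M}}
\newcommand{\per}{\overline{\pi}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fp}{\mathfrak p}

\title{Wronskians and hyperdifferential ideals\\ of Drinfeld quasi-modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} {\footnotesize Bosser and Pellarin showed that the
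ring $C[E,g,h]$ of Drinfeld quasi-modular forms for $\GL_2(\FF_q[T])$ is stable
under hyperderivatives and that, if $q\ne2,3$, each of its non-zero
hyperdifferential prime ideals contains $h$. We give a short proof, valid for
every $q$. A single Wronskian produces a non-zero modular form in the ideal, and
two first derivatives lead from this form to $h$. We also prove the underlying
results on quasi-modular forms, and we extend the classification of
hyperdifferential prime ideals to $q=2,3$.}

\section{Introduction}

A ring of quasi-modular forms has very few ideals that are stable under
differentiation. The purpose of this note is to derive this fact, in positive
characteristic, from one observation: the translates of a quasi-modular form
under the modular group span a space of finite dimension.

\medskip

\noindent\textbf{The classical setting.}
The quasi-modular forms for $\SL_2(\ZZ)$ generate the differential ring
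$\CC[E_2,E_4,E_6]$ (see \cite{KZ}). All its non-zero differential prime ideals
contain the discriminant $\Delta$. A property of this kind underlies
Nesterenko's multiplicity estimate \cite{Nes}, and the ideals in question were
listed by Pellarin in \cite{Pe1}.

\medskip

\noindent\textbf{The Drinfeld setting.}
Let $q$ be a power of a prime $p$. Put $A=\FF_q[T]$, $K=\FF_q(T)$,
$K_\infty=\FF_q((1/T))$, and let $C$ be the completed algebraic closure of
$K_\infty$. The group $\Gamma=\GL_2(A)$ acts on $\Omega=C\setminus K_\infty$.
Following Gekeler \cite{Ge}, we consider on $\Omega$ the false Eisenstein series
$E$, the normalised Eisenstein series $g$ of weight $q-1$, and the Poincar\'e
series $h=P_{q+1,1}$. We write
\[R=C[E,g,h].\]
For $L=K$ or $C$, let $L[E,g,h]_{w,m}^{\le l}$ be the $L$-span of the monomials
$E^ig^\alpha h^\beta$ with $2i+(q-1)\alpha+(q+1)\beta=w$,
$i+\beta\equiv m\pmod{q-1}$ and $i\le l$.

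Fix a fundamental period $\per$ of the Carlitz module. The (normalised)
\emph{hyperderivatives} $D_nf$ of a holomorphic function $f$ on $\Omega$ are
given by
\[f(z-X/\per)=\sum_{n\ge0}(D_nf)(z)X^n\qquad(|X|\text{ small}).\]

The framework is provided by Theorems 1 and 2 of Bosser and Pellarin \cite{BP}.
We state them next; to keep the text self-contained, we give brief proofs in
Sections \ref{s:qm} and \ref{s:hyp}. The space $\qm_{w,m}^{\le l}$ of
quasi-modular forms of weight $w$, type $m$ and depth $\le l$ is defined in
Section \ref{s:qm}.

\begin{Theo}\label{t:structure}
The ring $R$ is a polynomial ring over $C$ in $E,g,h$, and
$\qm_{w,m}^{\le l}=C[E,g,h]_{w,m}^{\le l}$.
\end{Theo}

\begin{Theo}\label{t:stable}
Each $D_n$ maps $R$ into $R$, and $K[E,g,h]_{w,m}^{\le l}$ into
$K[E,g,h]_{w+2n,m+n}^{\le l+n}$.
\end{Theo}

An ideal of $R$ is \emph{hyperdifferential} if every $D_n$ maps it into itself.
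The $D_n$ extend uniquely to a higher derivation of $F=C(E,g,h)$. Here are the
main statements, in which $q$ is arbitrary.

\begin{Theo}\label{t:main}
Every non-zero hyperdifferential prime ideal of $R$ contains $h$.
\end{Theo}

\begin{Coro}\label{c:main}
\emph{(i)} Every non-zero hyperdifferential ideal of $R$ contains a power of~$h$.

\emph{(ii)} If $f\in F^\times$ satisfies $(D_nf)/f\in R$ for all $n\ge0$, then
$f\in C^\times h^\ZZ$.
\end{Coro}

For $q\ne2,3$, Theorem \ref{t:main} is \cite[Corollary 4]{BP} and Corollary
\ref{c:main}\,(ii) is \cite[Theorem~3]{BP}. The cases $q=2,3$ are left open
there. Bosser and Pellarin first construct the exponent of $h$ in (ii) as a
$p$-adic integer, digit by digit, by studying depths in the tower of fields
$\ker D_1\cap\dots\cap\ker D_{p^k}$. They then show that this exponent lies in
$\ZZ$, and finally reach non-principal ideals through isobaric ideals and Rankin
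brackets. Their induction needs the absence of modular forms of weight $2$, which
excludes $q=2,3$.

The proof given in Section \ref{s:main} has no induction and treats all ideals
alike. Given $f\ne0$ in the ideal, we take a Wronskian of a basis of the span of
the functions $f\circ\gamma$, $\gamma\in\Gamma$. It is modular because the span is
stable under $\Gamma$, and it lies in the ideal because one of its columns
consists of hyperderivatives of $f$. From there on, only $D_1$ is needed. In
Section \ref{s:list}, a complement, we obtain the classification
\cite[Theorem 6.1]{BP} for all $q$.

\medskip

\noindent\emph{Remarks on related work.}
The tools we use are known. The closest construction is due to Pellarin
\cite[proof of Theorem 2.3]{Pe2}, who attaches a modular Wronskian to a classical
quasi-modular form in order to bound its order at infinity; see also Grabner
\cite{Gr}. Wronskians of Hasse derivatives of minimal orders, and their behaviour
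under a change of variable, go back to Schmidt \cite{Sc} and St\"ohr and Voloch
\cite{SV}. Vincent \cite{Vi} applied them to Drinfeld modular forms in her study
of Weierstrass points. Placing the Wronskian of the conjugates of an element in a
differential ideal is a familiar device in differential Galois theory, where it
shows that Picard--Vessiot rings are simple. The final passage from a modular
form to $h$ is a variant of \cite[Lemma 5.11]{BP}. Our contribution is to see that
these tools replace the whole $p$-adic argument.

One may also view statements such as Theorem \ref{t:main} geometrically, as the
Zariski density of the leaves of a foliation. See Fonseca \cite{Fo} in
characteristic zero, and Binyamini, Novikov and Saettone \cite{BNS}, who study the
Drinfeld foliation for odd $q$ on the basis of Theorems \ref{t:structure} and
\ref{t:stable}. No description of the leaves is needed here.

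\section{Quasi-modular forms as polynomials in $E,g,h$.}\label{s:qm}

In this section we list the results taken from the literature and prove
Theorem~\ref{t:structure}.

Let $e(X)\in XK[[X]]$ be the Carlitz exponential and $t=1/e(\per z)$. Let $\cO$ be
the ring of $A$-periodic holomorphic (that is, rigid analytic) functions on
$\Omega$ which are given near infinity by a convergent power series in $t$. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$,
$w\in\ZZ$ and $m\in\ZZ/(q-1)\ZZ$, put
\[(f|_{w,m}\gamma)(z)=\frac{(\det\gamma)^m}{(cz+d)^{w}}f(\gamma z),\qquad
\gamma'(z)=\frac{\det\gamma}{(cz+d)^2},\qquad
Y_\gamma(z)=\frac{-c}{\per(cz+d)}.\]
The first formula defines a right action of $\Gamma$. The elements of $\cO$ fixed
by it form the space $M_{w,m}$ of modular forms. We use the following facts from
\cite[Sections 5--10]{Ge}.

\begin{itemize}
\item[(G1)] The forms $g\in M_{q-1,0}$ and $h\in M_{q+1,1}$ are algebraically
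independent over $C$. The space $M_{w,m}$ is spanned by the $g^\alpha h^\beta$ with
$\alpha,\beta\ge0$, $(q-1)\alpha+(q+1)\beta=w$ and $\beta\equiv m\pmod{q-1}$.
\item[(G2)] The functions $E,g,h$ lie in $\cO$. Their $t$-expansions lie in
$A[[t]]$ and have constant terms $0,1,0$.
\item[(G3)] $E|_{2,1}\gamma=E+Y_\gamma$ for all $\gamma\in\Gamma$.
\item[(G4)] $D_1g=-Eg-h$ and $D_1h=Eh$.
\end{itemize}
In particular, with $J=cz+d$,
\begin{equation}\label{e:laws}
E\circ\gamma=\frac{J^2E-cJ/\per}{\det\gamma},\qquad
g\circ\gamma=J^{q-1}g,\qquad h\circ\gamma=\frac{J^{q+1}h}{\det\gamma}.
\end{equation}

We also use the standard properties of hyperderivatives. The $D_n$ preserve
holomorphy and the ring $\cO$ \cite[Theorem 3.1, Lemma 3.6]{US}. The map
\[\cT:f\longmapsto\sum_{n\ge0}(D_nf)X^n\]
is a homomorphism of $C$-algebras, and $D_iD_j=\binom{i+j}{i}D_{i+j}$. Finally, as
$\Omega$ is connected, a holomorphic function on $\Omega$ is determined by its
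Taylor series at any one point.

\begin{Definition}
A holomorphic function $f$ on $\Omega$ belongs to $\qm_{w,m}^{\le l}$ if there is
$P_f\in\cO[Y]$ of degree $\le l$ such that $f|_{w,m}\gamma=P_f(Y_\gamma)$ for all
$\gamma\in\Gamma$.
\end{Definition}

This is the definition of \cite{BP}, with the variable rescaled. For fixed $z$,
the number $Y_\gamma(z)$ takes infinitely many values as $\gamma$ varies. Hence
$P_f$ is determined by $f,w,m$.

\begin{Lemma}\label{l:expansion}
Let $f\in\qm_{w,m}^{\le l}$ and write $P_f=\sum_{i=0}^lu_i(E+Y)^i$ with
$u_i\in\cO$. Then $u_i\in M_{w-2i,m-i}$ and $f=\sum_iu_iE^i$.
\end{Lemma}

\begin{proof}
Put $E_\gamma=E|_{2,1}\gamma=E+Y_\gamma$. For $\gamma,\delta\in\Gamma$ we have
\[\sum_iu_iE_\gamma^i=f|_{w,m}\gamma
=(f|_{w,m}\gamma\delta^{-1})|_{w,m}\delta
=\sum_i(u_i|_{w-2i,m-i}\delta)E_\gamma^i.\]
At each point, $E_\gamma$ takes infinitely many values as $\gamma$ varies. So
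$u_i|_{w-2i,m-i}\delta=u_i$. Taking $\gamma=1$ gives the formula for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}]
Lemma \ref{l:expansion} and (G1) give
$\qm_{w,m}^{\le l}\subset C[E,g,h]_{w,m}^{\le l}$, and (G3) gives the reverse
inclusion. Suppose that $Q(E,g,h)=0$ for a polynomial $Q$, and fix $z\in\Omega$.
By (\ref{e:laws}) for $\gamma\in\SL_2(A)$,
\[Q\bigl(J^2E(z)-cJ/\per,\;J^{q-1}g(z),\;J^{q+1}h(z)\bigr)=0\qquad(J=cz+d)\]
for all coprime $c,d\in A$. The left side is a polynomial in $(c,d)$, and each
$c\ne0$ is coprime to infinitely many $d$. So the identity holds for all
$c,d\in C$. The choice $d=1-cz$ shows that $Q(y,g(z),h(z))=0$ for all $y\in C$.
Since $z$ is arbitrary, (G1) gives $Q=0$.
\end{proof}

\section{Stability under hyperderivatives.}\label{s:hyp}

The next statement is \cite[Proposition 3.1]{BP} written as a generating series.
In this form it follows from one substitution.

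\begin{Proposition}\label{p:series}
Let $f\in\qm_{w,m}^{\le l}$ and $P_f=\sum_if_iY^i$. Then
$D_nf\in\qm_{w+2n,m+n}^{\le l+n}$ for all $n$, and
\begin{equation}\label{e:series}
\sum_{n\ge0}P_{D_nf}(Y)X^n
=\sum_{i=0}^l\sum_{k\ge0}(D_kf_i)\,Y^iX^k(1-YX)^{i-w-k}.
\end{equation}
\end{Proposition}

\begin{proof}
Fix $\gamma$ and $z$, and let $y=Y_\gamma(z)$. For small $X\in C$, the point
$z_1=z-X/(\per(1-yX))$ satisfies
\[cz_1+d=\frac{cz+d}{1-yX},\qquad Y_\gamma(z_1)=y(1-yX),\qquad
\gamma z_1=\gamma z-\gamma'(z)X/\per.\]
Therefore
\begin{align*}
\sum_n\bigl((D_nf)|_{w+2n,m+n}\gamma\bigr)(z)X^n
&=(\det\gamma)^m(cz+d)^{-w}f(\gamma z_1)\\
&=(1-yX)^{-w}\sum_if_i(z_1)\,y^i(1-yX)^i.
\end{align*}
Since $f_i(z_1)=\sum_k(D_kf_i)(z)X^k(1-yX)^{-k}$, this is the right side of
(\ref{e:series}) evaluated at $z$ and $Y=y$. The coefficient of $X^n$ in that right
side is an element of $\cO[Y]$ of degree $\le l+n$, independent of $\gamma$.
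\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Proposition \ref{p:series} and Theorem \ref{t:structure} give the result with $C$
in place of $K$. As $e$ is additive, $\cT$ acts on $t$-expansions by the
substitution
\begin{equation}\label{e:t}
t\longmapsto t(z-X/\per)=\frac{t}{1-t\,e(X)}.
\end{equation}
So if $f\in K[E,g,h]_{w,m}^{\le l}$, the $t$-expansion of $D_nf$ lies in $K[[t]]$.
Write $D_nf$ as a $C$-linear combination of monomials in $E,g,h$, and apply a
$K$-linear projection $C\to K$ to the coefficients of the $t$-expansions. By (G2),
this expresses $D_nf$ as a $K$-linear combination of the same monomials.
\end{proof}

\section{Wronskians; proofs of Theorem \ref{t:main} and Corollary \ref{c:main}.}
\label{s:main}

Of the results proved so far, Theorem \ref{t:main} uses only the inclusions
$D_nR\subset R$.

\subsection{Finding a modular form in the ideal.}

\begin{Lemma}\label{l:wronskian}
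Let $f_1,\dots,f_r$ be $C$-linearly independent holomorphic functions on $\Omega$
whose span is stable under $u\mapsto u\circ\gamma$ for all $\gamma\in\Gamma$. Then
there are $n_1,\dots,n_r\ge0$, a weight $w$ and a type $m$ such that
\[W=\det(D_{n_i}f_j)_{1\le i,j\le r}\]
is non-zero and satisfies $W|_{w,m}\gamma=W$ for all $\gamma\in\Gamma$.
\end{Lemma}

\begin{proof}
The Taylor series of the $f_j$ at a point $z_0$ are linearly independent, so the
matrix $((D_nf_j)(z_0))_{n\ge0,\,1\le j\le r}$ has rank $r$. Hence $W\ne0$ for some
$(n_1,\dots,n_r)$. Choose such a tuple with $N=n_1+\dots+n_r$ minimal.

Composition of Taylor series gives the chain rule
\[D_n(u\circ\gamma)=(\gamma')^n\,(D_nu)\circ\gamma
+\sum_{k<n}b_{n,k}\,(D_ku)\circ\gamma,\]
where the functions $b_{n,k}$ depend on $\gamma$ but not on $u$. Insert it in
$\det(D_{n_i}(f_j\circ\gamma))$ and use linearity in each row. The determinants
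whose orders have sum less than $N$ vanish identically, and what remains is
$(\gamma')^N\,W\circ\gamma$. On the other hand, the column vector
$(f_j\circ\gamma)_j$ equals $\rho(\gamma)(f_j)_j$ for a homomorphism
$\rho:\Gamma\to\GL_r(C)$. Thus
\[(\gamma')^N\,W\circ\gamma=\det\rho(\gamma)\cdot W.\]
As $A$ is Euclidean, $\SL_2(A)$ is generated by elementary matrices. These have
order $p$, and $C^\times$ has no element of order $p$. So the character $\det\rho$
factors through $\det:\Gamma\to\FF_q^\times$, and
$\det\rho(\gamma)=(\det\gamma)^s$ for some integer $s$. We may take $w=2N$ and
$m=N-s$.
\end{proof}

\begin{Proposition}\label{p:modular}
Every non-zero hyperdifferential ideal $\cI$ of $R$ contains a non-zero modular
form.
\end{Proposition}

\begin{proof}
Let $0\ne f\in\cI$. By (\ref{e:laws}), the functions $f\circ\gamma$ are polynomials
in $z,E,g,h$ of degree bounded independently of $\gamma$. They therefore span a
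finite-dimensional $\Gamma$-stable subspace of $R[z]$. Choose a basis
$f_1=f,f_2,\dots,f_r$ of it, and let $W$ be given by Lemma \ref{l:wronskian}.

The first column of $(D_{n_i}f_j)$ has its entries in $\cI$, and the other columns
have theirs in $R[z]$. Hence $W=\sum_ka_kz^k$, a finite sum with all $a_k\in\cI$.
Now the $a_k$ are $A$-periodic, and so is $W$ by its transformation law. For fixed
$z$, the polynomial $\sum_ka_k(z)Z^k-W(z)$ thus vanishes on the infinite set $z+A$,
so it is zero. Its constant term gives $W=a_0\in\cI$. In particular $W\in\cO$, and
$W$ is a modular form.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}.}

Let $\cP$ be a non-zero hyperdifferential prime ideal, and suppose that
$h\notin\cP$. By Proposition \ref{p:modular}, $\cP$ contains a modular form
$W\ne0$. By (G1), $W$ is a monomial times a homogeneous polynomial in $g^{q+1}$ and
$h^{q-1}$, so
\[W=\kappa\,g^\alpha h^\beta\prod_i(g^{q+1}-\lambda_ih^{q-1})
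\qquad(\kappa,\lambda_i\in C^\times).\]
Being prime, $\cP$ contains $u=g^{q+1}-\lambda h^{q-1}$ for some $\lambda\in C$
(take $\lambda=0$ if $g\in\cP$). By (G4),
\[D_1u+Eu=-g^qh,\qquad D_1g+Eg=-h.\]
The first identity gives $g\in\cP$. The second then gives $h\in\cP$, a
contradiction.\qed

\subsection{Proof of Corollary \ref{c:main}.}

(i) Let $\cI\ne0$ be hyperdifferential and let $\cQ$ be any prime ideal containing
$\cI$. The kernel $\cP$ of the homomorphism $R\to(R/\cQ)[[X]]$ induced by $\cT$ is
prime, and $\cI\subset\cP\subset\cQ$. It is hyperdifferential because
$D_iD_j=\binom{i+j}{i}D_{i+j}$. By Theorem \ref{t:main}, $h\in\cQ$. Hence $h$ lies
in the radical of $\cI$.

(ii) The hypothesis says that $(\cT f)/f$ belongs to the group $1+XR[[X]]$. So does
its inverse $\cT(f^{-1})/f^{-1}$. It follows that $Rf$ and $Rf^{-1}$ are stable
under all $D_n$, and that $R\cap Rf\cap Rf^{-1}$ is a hyperdifferential ideal. It is
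non-zero: if $f=u/v$ with $u,v\in R$, it contains $uv$. By (i) it contains some
$h^k$. Then $h^kf$ and $h^kf^{-1}$ are elements of the polynomial ring $R$ with
product $h^{2k}$, whence $f\in C^\times h^\ZZ$.\qed

\section{The list of hyperdifferential prime ideals.}\label{s:list}

We end by removing the hypothesis $q\ne2,3$ from \cite[Theorem 6.1]{BP}.

\begin{Theorem}\label{t:list}
For every $q$, the non-zero hyperdifferential prime ideals of $R$ are exactly
\[(h),\qquad(E,h),\qquad(g-\lambda E^{q-1},h),\qquad(E,g-\lambda,h)
\qquad(\lambda\in C).\]
\end{Theorem}

As in \cite[Lemma 6.2]{BP}, one first computes the hyperderivatives modulo $h$.

\begin{Lemma}\label{l:modh}
Modulo $hR[[X]]$, we have
\[\cT E\equiv E(1-EX)^{-1},\qquad\cT g\equiv g(1-EX)^{1-q},\qquad\cT h\equiv0.\]
\end{Lemma}

\begin{proof}
For a quasi-modular form $f$, let $\overline P_f\in C[Y]$ be the value of $P_f$ at
$t=0$. If $\overline P_f=0$, the modular forms $u_i$ of Lemma \ref{l:expansion}
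vanish at infinity, so $h$ divides $f$ by (G1) and (G2). In a given weight and type,
$\overline P_f$ therefore determines $f$ modulo $h$.

By (\ref{e:t}), the terms with $k\ge1$ in (\ref{e:series}) vanish at $t=0$. For
$f=E,g,h$, the series $\sum_n\overline P_{D_nf}X^n$ is thus equal to
$Y(1-YX)^{-1}$, $(1-YX)^{1-q}$ and $0$ respectively. It remains to note that
$E^{n+1}$ and $E^ng$ have the weights and types of $D_nE$ and $D_ng$, and that
$\overline P_{E^{n+1}}=Y^{n+1}$ and $\overline P_{E^ng}=Y^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:list}]
By Theorem \ref{t:main}, we need only consider the ideals $(\fp,h)$ with $\fp$ a
prime ideal of $C[E,g]$. Grade this ring by $\deg E=1$, $\deg g=q-1$, and write
$u_r$ for the component of degree $r$ of an element $u$. By Lemma \ref{l:modh},
$(\fp,h)$ is hyperdifferential if and only if
\[\sum_ru_r(1-EX)^{-r}=0\ \text{ in }(C[E,g]/\fp)[[X]]
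\quad\text{for all }u\in\fp.\]
If $E\in\fp$, this condition always holds, and $\fp$ is $(E)$ or $(E,g-\lambda)$.

If $E\notin\fp$, then $(1-EX)^{-1}$ is transcendental over the fraction field of
$C[E,g]/\fp$, so the condition says that $\fp$ is homogeneous. The ideals $(0)$ and
$(g-\lambda E^{q-1})$ have this property. Conversely, a non-zero homogeneous element
is, up to a constant, a product of factors $E$ and $g-\lambda E^{q-1}$. So a
homogeneous $\fp\ne0$ with $E\notin\fp$ contains some $g-\lambda E^{q-1}$. Its image
in $C[E,g]/(g-\lambda E^{q-1})=C[E]$ is a homogeneous prime ideal not containing
$E$, hence is zero. Thus $\fp=(g-\lambda E^{q-1})$.
\end{proof}

\end{document}
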